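\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,fullpage,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{problem}[definition]{Problem}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\lca}{\mathsf{lca}}
\newcommand{\MM}{\mathrm{MM}}

\title{\bf All-Pairs LCA in DAGs:\\ Below the $O(n^{2.5})$ barrier by counting descendants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a directed acyclic graph (DAG) on $n$ vertices, a \emph{lowest common ancestor} (LCA) of $u$ and $v$ is a vertex that reaches both of them while none of its proper descendants does. Grandoni, Italiano, {\L}ukasiewicz, Parotsidis and Uzna\'nski [SODA'21] showed how to find an LCA for every pair that has one in time $\tO(n^{1+2x})$, where $x$ solves $\omega(1,x,1)=3x$. The exponent is below $2.447$, and equals $7/3$ if $\omega=2$. Their proof combines a fast chain-antichain decomposition, the $(\max,\min)$ matrix product, witnesses of Boolean products, and a special topological order.

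We give a short deterministic proof of the same theorem that uses only the witnesses. We sort the vertices by their number of descendants and cut the list into blocks, so that comparable vertices in a block have almost the same descendants. One Boolean product per block then settles all but a few pairs, and those can be listed directly.
\end{abstract}

\section{Introduction}

Consider a directed acyclic graph (DAG) $G=(V,E)$ on $n$ vertices. When $G$ has a path from $w$ to $u$, possibly of length zero, we call $w$ an \emph{ancestor} of $u$ and $u$ a \emph{descendant} of $w$, adding the word \emph{proper} if $u\neq w$. A common ancestor of $u$ and $v$ is a \emph{lowest common ancestor} (LCA) if none of its proper descendants is a common ancestor of $u$ and $v$. A pair may have many LCAs or none. The \emph{All-Pairs LCA problem} asks for one LCA of each pair that has any.

The first subcubic algorithm, due to Bender et al.~\cite{BFPSS}, takes time $\tO(n^{(\omega+3)/2})$, where $\omega$ is the matrix multiplication exponent. Kowaluk and Lingas~\cite{KL05} and Czumaj et al.~\cite{CKL} improved on it by computing maximum witnesses of a Boolean matrix product. None of these bounds drops below $n^{2.5}$, even for $\omega=2$. Grandoni et al.~\cite{GILPU} passed this barrier with an algorithm of running time $\tO(n^{1+2x})$, where $\omega(1,x,1)=3x$.

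Their proof has four parts. An incremental algorithm splits the transitive closure into few chains and few antichains. The chains are handled by a rectangular version of the $(\max,\min)$ product of Duan and Pettie~\cite{DP}. The antichains are rearranged and then handled by witnesses of Boolean products. Finally, a specially constructed topological order reconciles the two answers.

\paragraph{Our result.}
We prove the same bound, also deterministically (Theorem~\ref{thm:main}), with no chain-antichain decomposition, no $(\max,\min)$ product and no reconciliation step. The only tool we keep is the classical computation of witnesses. The whole argument is in Sections~\ref{sec:blocks} and~\ref{sec:main}.

Here is the idea. Write $D(w)$ for the set of descendants of $w$, and fix a parameter $s$. We sort the vertices by $|D(w)|$ and cut the list into $\bigo(n/s)$ blocks, each with at most $s$ vertices and with values $|D(w)|$ that differ by less than $s$. It is enough to find LCAs within each block. Descendant sets are nested along paths, so if $z$ is a descendant of $w$ in the same block, then $D(w)\setminus D(z)$ has fewer than $s$ elements. Now a common ancestor $w$ of $u$ and $v$ is lowest in its block exactly when $\{u,v\}$ meets all these small sets, for $z\neq w$. There are two ways this can happen.
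\begin{itemize}\itemsep0pt
\item One of $u,v$ meets all the sets by itself. This is a condition on $w$ and a single vertex, so one Boolean product of shape $n\times s\times n$ finds such a $w$ for all pairs at once.
\item Both $u$ and $v$ are needed. A family of sets of size less than $s$ has fewer than $s^2$ minimal hitting sets of size two, so we can afford to list these pairs for every $w$.
\end{itemize}
A block thus costs one product and $\tO(s^3)$ further steps. For $s=n^x$ the two costs agree when $\omega(1,x,1)=3x$, and the total is $\tO(n^{1+2x})$.

\paragraph{Related work.}
The closest work is~\cite{GILPU}, from which we take the notion of an LCA restricted to a set of vertices. Cutting a topological order into blocks and spending one rectangular product on each goes back to~\cite{KL05,CKL}. That an arbitrary witness suffices within an antichain is used in~\cite{GILPU}, and earlier in~\cite{CKL} for DAGs of small depth. Kowaluk and Lingas~\cite{KL07} counted ancestors in order to recognize pairs with a unique LCA. Rows that differ in few positions have been exploited in Boolean matrix multiplication~\cite{GL}. Our listing of pairs is the textbook bounded search tree for Hitting Set~\cite{DF}, run to depth two. To our knowledge, what is new is the choice of blocks by descendant counts, which makes this search applicable.

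Among later papers, van der Hoog and Rutschmann~\cite{HR} give another algorithm for splitting a poset into chains and antichains, which bears on the first of the four parts above. Mathialagan et al.~\cite{MVX} study listing, counting and verifying LCAs, and Hengirmen and Y{\i}ld{\i}z~\cite{HY} give bounds in terms of the transitive reduction. Uzna\'nski~\cite{Uz} lowers the numerical exponent by substituting new matrix multiplication bounds into the theorem of~\cite{GILPU}. We know of no other proof of that theorem.

\section{Preliminaries}

We write $[j]=\{1,\dots,j\}$, and $\tO(\cdot)$ hides factors polylogarithmic in $n$. Pairs $\{u,v\}$ are unordered, and $u=v$ is allowed. The set $D(w)$ of descendants of $w$ contains $w$ itself. Since $G$ is acyclic,
\begin{equation}\label{eq:nested}
D(z)\subsetneq D(w)\qquad\text{for every proper descendant $z$ of $w$.}
\end{equation}

For $B\subseteq V$, a \emph{$B$-restricted LCA} of $u$ and $v$ is a common ancestor $w\in B$ such that no proper descendant of $w$ in $B$ is a common ancestor. All-Pairs LCA is the case $B=V$ of the following problem.

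\begin{problem}[$B$-restricted All-Pairs LCA]
For every pair $\{u,v\}$ of vertices of $G$, output a $B$-restricted LCA $\lca_B(u,v)$, or $\lca_B(u,v)=\bot$ if $B$ contains no common ancestor of $u$ and $v$.
\end{problem}

\paragraph{Matrix multiplication.}
Let $\MM(n,p,n)\ge n^2$ be the time to multiply an $n\times p$ matrix by a $p\times n$ matrix, with integer entries of $\bigo(\log n)$ bits. As in~\cite{GILPU}, the exponent $\omega(1,x,1)$ satisfies $\MM(n,\lceil n^x\rceil,n)=\bigo(n^{\omega(1,x,1)})$, and $\omega=\omega(1,1,1)$. (If the exponent is defined as an infimum, bounds stated in terms of it gain a factor $n^{o(1)}$, both there and here.)

The solution of $\omega(1,x,1)=3x$ lies in $[2/3,1]$, and it is $2/3$ if $\omega=2$. The bounds of Le Gall and Urrutia~\cite{LU} give $1+2x<2.447$, as computed in~\cite{GILPU}. The recent preprint~\cite{Uz}, which builds on~\cite{OAI}, gives $1+2x\le(3+\sqrt3)/2<2.367$. Our proof does not depend on these values.

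\paragraph{Witnesses.}
Given Boolean matrices $X$ and $Y$, a \emph{witness} for the entry $(u,v)$ of $XY$ is an index $k$ with $X[u,k]=Y[k,v]=1$.

\begin{theorem}[Alon et al.~\cite{AGMN}, Alon and Naor~\cite{AN}]\label{thm:witness}
Let $X$ be $n\times p$ and $Y$ be $p\times n$, with $p\le n$. A witness for every entry of $XY$ that has one can be found deterministically in time $\tO(\MM(n,p,n))$.
\end{theorem}

This result is also used, as a black box, in~\cite{GILPU}. The original papers state it for square matrices, so for completeness Section~\ref{sec:witness} proves the rectangular form.

\section{Block Decomposition}\label{sec:blocks}

Fix an integer $s\in[n]$, and suppose that the transitive closure of $G$ is known, so that we can test $u\in D(w)$ in constant time. Rename the vertices $1,\dots,n$ so that $|D(1)|\le\dots\le|D(n)|$.

\begin{definition}
The \emph{key} of a vertex $w$ is $\kappa(w)=w+|D(w)|$. For $i=0,\dots,\lfloor 2n/s\rfloor$, the $i$-th \emph{block} is $B_i=\{w\in V:\lfloor\kappa(w)/s\rfloor=i\}$.
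\end{definition}

Keys lie in $[2n]$, so the blocks partition $V$. In time $\bigo(n^2)$ we compute the new names, the blocks, and a table of the numbers $|D(w)\cap[j]|$ for all $w,j\in[n]$.

\begin{lemma}\label{lem:blocks}
Every block has at most $s$ vertices. Moreover, for every proper descendant $z$ of a vertex $w$:
\begin{enumerate}\itemsep0pt
\item $z<w$, and $z$ lies in the block of $w$ or in an earlier one;
\item if $z$ and $w$ lie in the same block, then $D(w)\setminus D(z)$ has fewer than $s$ elements and can be listed in time $\bigo(s\log n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The key is strictly increasing in $w$, and a block corresponds to $s$ consecutive key values. This bounds the size of a block. By~\eqref{eq:nested} we have $|D(z)|<|D(w)|$, hence $z<w$ and $\kappa(z)<\kappa(w)$, which gives~(1). For~(2), using~\eqref{eq:nested} again,
\[
|D(w)\setminus D(z)|=|D(w)|-|D(z)|<\kappa(w)-\kappa(z)<s .
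\]
Likewise $D(w)\setminus D(z)$ has exactly $|D(w)\cap[j]|-|D(z)\cap[j]|$ elements in $[j]$. We read this number from the table, so a binary search on $j$ finds the $r$-th element of the set, for any $r$.
\end{proof}

\section{All-Pairs LCA in DAGs}\label{sec:main}

We solve the $B$-restricted problem for a single block $B$ in Sections~\ref{sec:pairs} and~\ref{sec:restricted}, and combine the blocks in Section~\ref{sec:combine}.

\subsection{Listing the Exceptional Pairs}\label{sec:pairs}

\begin{definition}
For $w\in B$, let $N(w)$ be the set of proper descendants of $w$ in $B$. The set of \emph{private descendants} of $w$ is
\[
P(w)=D(w)\setminus\bigcup_{z\in N(w)}D(z).
\]
\end{definition}

If $u\in P(w)$ and $v\in D(w)$, then $w$ is a $B$-restricted LCA of $u$ and $v$, since no vertex of $N(w)$ is even an ancestor of $u$. The key point is that $w$ is a $B$-restricted LCA of only a few other pairs.

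\begin{lemma}\label{lem:pairs}
Given $w\in B$, in time $\bigo(n+s^2\log n)$ we can compute $P(w)$ and a list $H(w)$ of at most $s^2$ pairs of descendants of $w$ with the following property. If $w$ is a $B$-restricted LCA of $u$ and $v$, and $u,v\notin P(w)$, then $\{u,v\}\in H(w)$.
\end{lemma}
\begin{proof}
If $N(w)=\emptyset$, then $P(w)=D(w)$ and we take $H(w)$ empty. Otherwise fix any $y\in N(w)$. For each $u\in D(w)\setminus D(y)$, scan $N(w)$ for one vertex $z$ with $u\in D(z)$.
\begin{itemize}\itemsep0pt
\item If there is none, put $u$ in $P(w)$.
\item Otherwise, add $\{u,v\}$ to $H(w)$ for every $v\in D(w)\setminus D(z)$.
\end{itemize}
By Lemma~\ref{lem:blocks} there are fewer than $s$ choices of $u$, and each takes time $\bigo(s\log n)$ and adds fewer than $s$ pairs. All of $P(w)$ is found, because $P(w)\subseteq D(w)\setminus D(y)$.

Now let $w$ be a $B$-restricted LCA of $u,v\notin P(w)$. Then $N(w)\ne\emptyset$, and no vertex of $N(w)$ is a common ancestor of $u$ and $v$. In particular $y$ is not one, so by symmetry we may assume $u\notin D(y)$. As $u\notin P(w)$, the scan for $u$ finds some $z\in N(w)$ with $u\in D(z)$. This $z$ is not a common ancestor either, so $v\in D(w)\setminus D(z)$, and $\{u,v\}$ is added to $H(w)$.
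\end{proof}

\subsection{Computing $B$-Restricted LCAs}\label{sec:restricted}

Algorithm~\ref{alg:block} first looks for answers given by private descendants, and then turns to the lists. A list $H(w)$ may contain pairs for which $w$ is not lowest. Scanning $B$ in increasing order makes this harmless.

\begin{algorithm}[ht]
\caption{Compute $\lca_B(u,v)$ for a block $B$ and all pairs $\{u,v\}$.}\label{alg:block}
\begin{algorithmic}[1]
\STATE Set $\lca_B(u,v)\gets\bot$ for all pairs. Compute $P(w)$ and $H(w)$ for all $w\in B$.
\STATE For $u,v\in V$ and $w\in B$, let $X[u,w]=1$ iff $u\in P(w)$, and $Y[w,v]=1$ iff $v\in D(w)$.
\STATE\label{line:witness} For every entry $(u,v)$ of $XY$ that has a witness, find one, $w$, and set $\lca_B(u,v)\gets w$.
\FOR{$w\in B$ in increasing order}
\STATE\label{line:list} For every $\{u,v\}\in H(w)$ with $\lca_B(u,v)=\bot$, set $\lca_B(u,v)\gets w$.
\ENDFOR
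\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:restricted}
For every block $B$, Algorithm~\ref{alg:block} solves the $B$-restricted All-Pairs LCA problem in time $\tO(\MM(n,s,n)+s^3)$.
\end{lemma}
\begin{proof}
Since $|B|\le s$, the time bound follows from Lemma~\ref{lem:pairs} and Theorem~\ref{thm:witness}.

For correctness, fix a pair $\{u,v\}$. Only common ancestors in $B$ are ever assigned to it, so its value remains $\bot$ if there are none. A value $w$ assigned in line~\ref{line:witness} is a common ancestor with $u$ or $v$ in $P(w)$, and so it is a $B$-restricted LCA.

Suppose then that $B$ contains a common ancestor but line~\ref{line:witness} assigns nothing. Let $w$ be the smallest common ancestor in $B$. By Lemma~\ref{lem:blocks}(1), $w$ is a $B$-restricted LCA. It is a witness for neither $(u,v)$ nor $(v,u)$, so $u,v\notin P(w)$, and Lemma~\ref{lem:pairs} gives $\{u,v\}\in H(w)$. No smaller vertex of $B$ has this pair in its list, because none is a common ancestor. Hence line~\ref{line:list} assigns $w$.
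\end{proof}

\subsection{Combining the Blocks}\label{sec:combine}

\begin{theorem}[Main Theorem]\label{thm:main}
For every $s\in[n]$, All-Pairs LCA in an $n$-vertex DAG can be solved deterministically in time
\[
\tO\Bigl(\frac ns\,\MM(n,s,n)+ns^2\Bigr).
\]
In particular, it can be solved in time $\tO(n^{1+2x})$, where $x$ satisfies $\omega(1,x,1)=3x$.
\end{theorem}
\begin{proof}
Compute the transitive closure, form the blocks, and run Algorithm~\ref{alg:block} on each of them. For each pair $\{u,v\}$, output $\lca_{B_i}(u,v)$ for the least $i$ such that this value is not $\bot$. If there is no such $i$, the pair has no common ancestor.

The transitive closure takes $\bigo(\log n)$ Boolean products of $n\times n$ matrices, by repeated squaring, and each of them splits into $\lceil n/s\rceil$ products of shape $n\times s\times n$. There are $\bigo(n/s)$ blocks, so Lemma~\ref{lem:restricted} gives the first bound. For $s=\lceil n^x\rceil$ we have $\MM(n,s,n)=\bigo(n^{3x})$, and both terms are $\bigo(n^{1+2x})$.

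For correctness, let $w\in B_i$ be the output for $\{u,v\}$ and let $z$ be a proper descendant of $w$. By Lemma~\ref{lem:blocks}(1), $z$ lies in $B_i$ or in an earlier block. In the first case $z$ is not a common ancestor of $u$ and $v$, because $w$ is a $B_i$-restricted LCA. In the second case it is not one by the choice of $i$. Thus $w$ is an LCA.
\end{proof}

\section{Rectangular Witnesses}\label{sec:witness}

This section has nothing to do with DAGs, and a reader who accepts Theorem~\ref{thm:witness} can skip it. The argument is a variant of the standard one: isolate a witness by sampling~\cite{Sei}, and derandomize step by step with a small sample space~\cite{AGMN,AN}.

\begin{proof}[Proof of Theorem~\ref{thm:witness}]
For an entry $e$ and $R\subseteq[p]$, let $c_e(R)$ be the number of witnesses of $e$ in $R$. After zeroing the columns of $X$ outside $R$, one integer product gives $c_e(R)$ for all $e$. If we also multiply column $k$ by $k$ for each $k$, a second product gives the sum of these witnesses, which is itself a witness whenever $c_e(R)=1$.

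Let $L=\lceil\log_2 n\rceil+2$. Choose uniformly a prime $q$ among the first $L^2$ primes, and a uniformly random affine function $f$ over $\mathbb F_2$ on the $\bigo(\log L)$ bits needed to write these primes. Put $T=\{k\in[p]:f(k\bmod q)=0\}$. This sample space has polylogarithmic size, and $\Pr[k\in T]=1/2$ for all $k$. For $k\ne k'$, fewer than $L$ primes divide $k-k'$, and $f$ takes independent values on distinct inputs. Hence $\Pr[k,k'\in T]\le\theta:=(1+1/L)/4$.

We work in rounds. Call an entry \emph{open} if it has a witness but we have not yet found one. Group the open entries by $t=\lceil\log_2c_e([p])\rceil+2\le L$, let $F$ be a largest group, and define
\[
\Phi_j(R)=\sum_{e\in F}\Bigl(2^{-j}c_e(R)-\theta^{j}c_e(R)\bigl(c_e(R)-1\bigr)\Bigr).
\]
For $e\in F$ we have $\mu:=2^{-t}c_e([p])\in(1/8,1/4]$. Since $(1+1/L)^t<3$, the term of $e$ in $\Phi_t([p])$ is at least $\mu-3\mu^2\ge1/32$. By linearity of expectation, $\mathbb E[\Phi_{j-1}(R\cap T)]\ge\Phi_j(R)$ for every $R$. Start with $R=[p]$ and, for $j=t,\dots,1$, try all $T$ and replace $R$ by the set $R\cap T$ that maximizes $\Phi_{j-1}$. At the end, $\Phi_0(R)\ge|F|/32$. A term of $\Phi_0(R)$ equals $1$ if $c_e(R)=1$ and is at most $0$ otherwise, so $R$ reveals a witness for at least $|F|/32$ open entries.

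Each round thus closes at least a $1/(32L)$ fraction of the open entries, using polylogarithmically many products and $\tO(n^2)$ further time. After $\bigo(L\log n)$ rounds no entry is open.
\end{proof}

\section{Conclusions and Open Problems}

The bound of Grandoni et al.\ follows from two facts: nested sets of similar size have a small difference, and small sets have few minimal hitting pairs. Our proof does not improve the exponent, and it remains open whether All-Pairs LCA can be solved in time $\tO(n^\omega)$.

For $\omega=2$ and $s=n^{2/3}$, our lists may hold up to $n^{7/3}$ entries in total, although at most one entry per pair is ever used. One route to a faster algorithm is therefore to find the first list containing each pair without writing all the lists down.

\end{document}
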